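\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Idy}{I^{\mathrm{dy}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\eps}{\varepsilon}

\title{Sharp Bounds on Point--Box Incidences\\ When Avoiding a Biclique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many incidences can $n$ points and $m$ axis-parallel boxes in $\R^d$ have if their incidence graph is $K_{k,k}$-free? Chan and Har-Peled proved the bound $O(kn(\log n/\log\log n)^{d-1}+km\log^{d-2+\eps}n)$, which has the right order of magnitude for $m=n$ and constant $k$.

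We determine the order of magnitude for all $n$, $m$ and $k$, in every fixed dimension. In particular, for $d\ge4$ the second term drops to $km(\log n/\log\log n)^{\floor{d/2}-1}$, and this is optimal.

We also find the leading constant. For $m=n$ and constant $k$, the maximum is
\[
  \bigl(\delta+o(1)\bigr)\,n\Bigl(\frac{\log n}{(d-1)\log\log n}\Bigr)^{d-1},
\]
where $\delta$ is the largest density of a $(k-1)$-fold packing of $\R^{d-1}$ by translates of a simplex. In two and three dimensions we get an explicit asymptotic formula whenever the answer is superlinear.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement.}
Consider $n$ points and $m$ axis-parallel boxes in $\R^d$. A point $p$ and a box $q$ form an \emph{incidence} if $p\in q$. The configuration is \emph{$K_{s,t}$-free} if no $t$ of the boxes have $s$ of the points in common. For $n\ge s\ge2$ and $m\ge t\ge 2$, let $I_d(n,m;s,t)$ be the largest number of incidences in a $K_{s,t}$-free configuration. Points and boxes may be repeated. This does not change the maximum, as one can enlarge the boxes slightly and then perturb everything. Throughout, $d\ge2$ is fixed, hidden constants depend only on $d$ unless indicated otherwise, and logarithms are in base $2$.

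\paragraph{Background.}
The first near-linear bounds are due to Basit, Chernikov, Starchenko, Tao and Tran~\cite{BCSTT}, and to Tomon and Zakharov~\cite{TZ}. Chan and Har-Peled~\cite{CH} improved them to
\begin{equation}\label{eq:CH}
  I_d(n,m;k,k)=O\bigl(kn(\log n/\log\log n)^{d-1}+km\log^{d-2+\eps}n\bigr)
\end{equation}
for any constant $\eps>0$. They remarked, omitting the details, that $d-2$ can be replaced by $d-3$ when $d\ge3$ and $k$ is constant. They also observed that a construction of Chazelle~\cite{Cha} matches \eqref{eq:CH} up to a constant factor for $m=n$ and $k=2$; see also Tomon~\cite{Tom}.

Later work extended the balanced bound to intersection graphs and hypergraphs of boxes \cite{KS,CKS} (see also \cite{CDLSW}), and to semilinear graphs \cite{HMST}. For orthants with $d\ge 3$, Chalermsook, Orgo and Zarsav \cite{COZ} gave the bound $O(kn\log^{d-3}n)$. To our knowledge, two questions about \eqref{eq:CH} itself remained open: the true dependence on $m$, and the leading constant, even for $d=k=2$ and $m=n$.

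\paragraph{Our results.}
We answer both questions; see Table~\ref{tab:results}. Put $N=n/s$ and $M=m/t$, and let
\begin{equation}\label{eq:params}
  \alpha=2+\frac NM\log^{d-1}N,\qquad
  \beta=2+\frac MN+\log N,\qquad
  \Lambda(x)=1+\frac{\log N}{\log x}.
\end{equation}

\begin{itemize}
\item For all $n,m,s,t$, we prove that
\[
  I_d(n,m;s,t)=\Theta\bigl(tn\,\Lambda(\alpha)^{d-1}+sm\,\Lambda(\beta)^{\floor{d/2}-1}\bigr).
\]
For $d\ge4$, the factor $\log^{d-2+\eps}n$ in \eqref{eq:CH} becomes $(\log n/\log\log n)^{\floor{d/2}-1}$, with no change to the first term. For $d=3$ the second term has no logarithmic factor at all. (For $d=2$ and constant $s=t$, the upper bound already follows from the estimate $O(kn\log_bn+bkm)$ of \cite{CH}.)

\item Let $\delta_{d-1}(j)$ be the largest density of a $j$-fold packing of $\R^{d-1}$ by translates of a simplex. Whenever the first term above grows faster than both $tn$ and the second term, we prove that
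\[
  I_d(n,m;s,t)=(1+o(1))\,\delta_{d-1}(t-1)\,n\Bigl(\frac{\log N}{\log\alpha}\Bigr)^{d-1}.
\]
This includes the main case, where $m=n$ and $s=t=k$ is constant. For example, for $k=2$ the coefficient of $n(\log n/\log\log n)^{d-1}$ is $1$ in the plane and $1/6$ in $\R^3$. In $\R^4$ it is $1/27$ times the translative packing density of the tetrahedron.
\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
Dim & Parameters & Maximum number of incidences & ref\\
\hline\hline
$d=2,3$ & all & $\Theta\bigl(tn\Lambda(\alpha)^{d-1}+sm\bigr)$ & Theorem~\ref{thm:order}\\
\hline
$d\ge4$ & all & $\Theta\bigl(tn\Lambda(\alpha)^{d-1}+sm\Lambda(\beta)^{\floor{d/2}-1}\bigr)$ & Theorem~\ref{thm:order}\\
\hline\hline
$d=2$ & $m=n$ & $(k-1+o(1))\,n\log n/\log\log n$ & Corollary~\ref{cor:balanced}\\
\hline
$d=3$ & $m=n$ & $\bigl(\frac{(k-1)^2}{4k-2}+o(1)\bigr)\,n(\log n/\log\log n)^2$ & Corollary~\ref{cor:balanced}\\
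\hline
$d\ge4$ & $m=n$ & $\bigl(\frac{\delta_{d-1}(k-1)}{(d-1)^{d-1}}+o(1)\bigr)\,n(\log n/\log\log n)^{d-1}$ & Corollary~\ref{cor:balanced}\\
\hline
\end{tabular}
\caption{Summary of the results. In the last three rows, $s=t=k$ is constant.}
\label{tab:results}
\end{table}

\paragraph{Our techniques.}
We cut each box into a few dyadic boxes and a remainder. The dyadic boxes account for the first term. The shape of a dyadic box is described by the logarithms of $d-1$ of its side lengths, and we place a simplex at this vector. If the simplices of $t$ boxes through a point overlap, then these boxes share a large part of one of them, and such a part usually contains $s$ points. So the simplices form a $(t-1)$-fold packing. To get the exact constant for an arbitrary point set, we measure lengths using the conditional distributions of the points, much as a multilevel range tree does. Conversely, every packing gives a construction, in which the boxes are arithmetic progressions. (Simplex packings also govern an extremal problem on Sidon sets; see Kova\v{c}evi\'c and Tan \cite{KT}.)

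The exponent $\floor{d/2}-1$ comes from a majority argument applied to the remainder. If two boxes have nested sides, then one of them has the larger side in at least $\ceil{d/2}$ coordinates, and only the other $\floor{d/2}$ coordinates have to be paid for. Nested sides are obtained by cutting intervals at several scales. The idea of removing sides of the boxes at the price of copying the points comes from orthogonal range searching \cite{ABR}, and nonconstant branching factors were used for the present problem in \cite{CH}. All the proofs are elementary.

\section{Preliminaries}

Besides \eqref{eq:params}, we use the notation
\[
  I=I_d(n,m;s,t),\qquad D=d-1,\qquad h=\floor{d/2},\qquad L=\ceil{\log N}+2,\qquad \lambda=L/\log L .
\]
Note that $sm/(tn)=M/N$. The $i$th side of a box $q$ is denoted by $q_i$. We often replace each box by pairwise disjoint subboxes. This keeps a configuration $K_{s,t}$-free, since subboxes with a common point come from distinct boxes.

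A \emph{diagonal} of $\{0,\dots,H-1\}^r$ is a maximal set of vectors whose differences are multiples of $(1,\dots,1)$. Each diagonal contains a vector with a zero entry, so there are at most $rH^{r-1}$ diagonals.

\subsection{Moving to a grid}

A \emph{range} is an interval $[a,y)$ with integer endpoints $0<a\le y<2^L$. A \emph{grid instance} is a $K_{s,t}$-free configuration whose points lie in $\{0,\dots,2^L-1\}^d$, and whose boxes are products of ranges.

\begin{lemma}\label{lem:grid}
Some grid instance with $n$ points and at most $m$ boxes has at least $I-2dsm$ incidences.
\end{lemma}
\begin{proof}
Start with an extremal configuration. For each $i$, sort the points by their $i$th coordinate, and cut the list into consecutive groups of size at most $s$, numbered $1,\dots,\ceil N$. Replace the $i$th coordinate of a point by the number of its group. Replace a side $q_i$ by the range of the numbers of the groups that it contains entirely. No incidence is created. A side contains at most two groups partially, so a box loses at most $2ds$ incidences.
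\end{proof}

\subsection{Prefixes and suffixes}

A \emph{dyadic interval} of \emph{rank} $u$ is an interval $[j2^u,(j+1)2^u)$ with $j\in\Z$. A \emph{dyadic box} is a product of dyadic intervals. Write $y_{(u)}=2^u\floor{y/2^u}$. For $0\le u<L$, a \emph{prefix of rank $u$} is a possibly empty range of the form $[y_{(u)},y)$. A \emph{suffix of rank $u$} is the image of such a prefix under the reflection $\xi\mapsto 2^L-1-\xi$ of the integers. This reflection maps ranges to ranges, and dyadic intervals to dyadic intervals. The rank is regarded as part of the description of a prefix or a suffix.

\begin{lemma}\label{lem:split}
(I) Every range is the disjoint union of a suffix and a prefix.

(II) Let $g\ge1$ be an integer. Every range is the disjoint union of at most $2g-2$ dyadic intervals and two \emph{fringes}: a suffix and a prefix whose ranks are multiples of $g$. If $g\ge L$, the fringes are empty.
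\end{lemma}
\begin{proof}
For the range $[a,y)$, let $c$ be the integer in $[a,y]$ divisible by the highest power of two, say $2^u$. Then $u<L$. The numbers $c\pm2^u$ are divisible by $2^{u+1}$, so they lie outside $[a,y]$. Hence $[a,c)$ is a suffix and $[c,y)$ is a prefix, both of rank $u$.

For (II), let $v=g\floor{u/g}$. The prefix $[y_{(u)},y)$ is the union of $[y_{(v)},y)$ and the ranges $[y_{(r+1)},y_{(r)})$ for $v\le r<u$. Each of the latter is empty or dyadic. If $g\ge L$, then $v=0$ and $[y_{(v)},y)$ is empty. The suffix is handled by reflection.
\end{proof}

Let $\Idy(m')$ be the maximum number of incidences in a grid instance with $n$ points and at most $m'$ boxes, all of them dyadic. Taking $g=L$, the two lemmas give
\begin{equation}\label{eq:full}
  I\le \Idy\bigl((2L)^dm\bigr)+2dsm .
\end{equation}

\subsection{Packings of simplices}

Let $\Delta=\{z\in\R^D \mid z_1,\dots,z_D\ge0,\ \sum_iz_i\le1\}$. Its volume is $1/D!$.

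\begin{definition}
A multiset of translates of a simplex is a \emph{$j$-fold packing} if no point is interior to more than $j$ of them. Its \emph{density} is the upper limit, as $R\to\infty$, of the total volume of its members inside $[-R,R]^D$ divided by $(2R)^D$. The supremum of these densities is denoted by $\delta_D(j)$.
\end{definition}

This standard quantity is affinely invariant, and so it is the same for all simplices. Forbidding repeated translates does not change it, as one can shrink and perturb them. Placing $j$ copies of $\Delta$ in each unit cube shows that $j/D!\le\delta_D(j)\le j$. From now on, let $\delta=\delta_D(t-1)$, so that $\delta=\Theta(t)$.

\begin{lemma}\label{lem:pack}
Let $x>0$.

(I) The simplices $z^1+x\Delta,\dots,z^t+x\Delta$ have a common interior point if and only if $\sum_i(z^*_i-z^\ell_i)<x$ for every $\ell$, where $z^*$ is the coordinatewise maximum of $z^1,\dots,z^t$.

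(II) A $(t-1)$-fold packing by simplices $z+x\Delta$, with all $z\in\prod_i[0,r_i]$, has at most $\delta\,D!\,x^{-D}\prod_i(r_i+x)$ members.

(III) For every $Y>0$, there is a $(t-1)$-fold packing by at least $\delta\,(Y/x)^D$ simplices $z+x\Delta$, with all $z\in Y\Delta$.
\end{lemma}
\begin{proof}
(I) A point $y$ is interior to all the simplices exactly when $y_i>z_i^*$ for all $i$, and $\sum_i(y_i-z_i^\ell)<x$ for all $\ell$.

(II) The simplices lie in the box $\prod_i[0,r_i+x]$. Tiling $\R^D$ by copies of this box gives a $(t-1)$-fold packing, whose density is at most $\delta$.

(III) Take a packing by translates of $x\Delta$ with density close to $\delta$. In suitable large cubes, it has close to $\delta\,D!\,x^{-D}$ translation vectors per unit volume. By averaging, for every $\eps>0$ we find a translate of $Y\Delta$ containing at least $\delta(Y/x)^D-\eps$ translation vectors of such a packing. Their number is an integer, so a small enough $\eps$ gives the claim.
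\end{proof}

\section{Dyadic boxes}

The next lemma is the source of the leading constant.

\begin{lemma}\label{lem:dyadic}
Let $x$ be a real number and $T$ an integer, with $1\le x\le T\le L$. Then
\[
  \Idy(m')\le\Bigl(1+O\Bigl(\frac xT+\frac TL\Bigr)\Bigr)\,\delta\,n\Bigl(\frac Lx\Bigr)^D+2sm'\,2^xT^D .
\]
\end{lemma}
\begin{proof}
Boxes with fewer than $s$ points contribute at most $sm'$ incidences, and we discard them. The \emph{depth} of a dyadic interval of rank $u$ is $L-u$; in this proof we also use dyadic intervals of depth larger than $L$. For intervals $R_1,\dots,R_i$, let $\#(R_1,\dots,R_i)$ be the number of points whose first $i$ coordinates lie in $R_1\times\dots\times R_i$. For $i=0$ this number is $n$.

\emph{Shapes.} The \emph{frame} of a box $q$ is $F=(F_1,\dots,F_D)$, where $F_i$ is the smallest dyadic interval containing $q_i$ whose depth is a multiple of $T$. The last side of $q$ plays no role here. The frame defines a probability measure on each $F_i$, by
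\[
  \nu_i(R)=\frac12\left(\frac{|R|}{|F_i|}+\frac{\#(F_1,\dots,F_{i-1},R)}{\#(F_1,\dots,F_{i-1},F_i)}\right),
\]
where $|R|$ is the length of $R$. The \emph{shape} of $q$ is the vector $z(q)\in\R^D$ with $z_i(q)=-\log\nu_i(q_i)$.

\emph{Marking.} A \emph{large part} of $q$ is a box $R_1\times\dots\times R_D\times q_d$, where each $R_i\subseteq q_i$ is a dyadic interval of depth less than $\mathrm{depth}(F_i)+T$, and
\[
  \prod_i\nu_i(R_i)\ge2^{-x}\prod_i\nu_i(q_i).
\]
There are at most $T^D$ choices for the depths of $R_1,\dots,R_D$. For each choice the large parts are disjoint, so there are at most $2^x$ of them. Mark the incidence $(p,q)$ if $p$ lies in a large part of $q$ that contains fewer than $s$ points. At most $sm'2^xT^D$ incidences are marked. It remains to bound the number of unmarked incidences of a fixed point $p$.

\emph{One frame.} Consider the boxes $q$ with a given frame for which $(p,q)$ is an unmarked incidence. We claim that their simplices $z(q)+x\Delta$ form a $(t-1)$-fold packing. Suppose that $t$ of these simplices have a common interior point. The $t$ boxes contain $p$, so their sides are nested in every coordinate. Let $q$ be one of them with the smallest last side, and let $R_i$ be the smallest $i$th side, for $i\le D$. The intersection of the $t$ boxes is $R_1\times\dots\times R_D\times q_d$, and $-\log\nu_i(R_i)$ is the largest $i$th coordinate of their shapes. By Lemma~\ref{lem:pack}~(I), the intersection is a large part of $q$. It contains $p$, and $(p,q)$ is unmarked, so it contains $s$ points. This is a $K_{s,t}$, and the claim follows.

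For $\gamma\in\Z_{\ge0}^D$, let $F_i(\gamma)$ be the dyadic interval of depth $T\gamma_i$ that contains $p_i$. With $e_i$ the $i$th unit vector, set
\[
  f_i(\gamma)=\log\frac{\#(F_1(\gamma),\dots,F_{i-1}(\gamma))}{\#(F_1(\gamma),\dots,F_i(\gamma))}
  \qquad\text{and}\qquad
  \tau_i(\gamma)=\min\bigl\{T,\ f_i(\gamma+e_i)-f_i(\gamma)\bigr\}.
\]
The function $f_i$ is nonnegative, depends only on $\gamma_1,\dots,\gamma_i$, and is nondecreasing in $\gamma_i$. Let $\Gamma$ be the set of all $\gamma$ for which $F(\gamma)$ is the frame of a box containing $p$. Then $|\Gamma|\le(L/T+1)^D$.

If $q\ni p$ has frame $F(\gamma)$, then $q_i\supseteq F_i(\gamma+e_i)$. Hence $\nu_i(q_i)\ge\frac12\,2^{-\tau_i(\gamma)}$, that is, $0\le z_i(q)\le\tau_i(\gamma)+1$. By Lemma~\ref{lem:pack}~(II), the number of unmarked incidences of $p$ with boxes of frame $F(\gamma)$ is at most
\begin{equation}\label{eq:frame}
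  \delta\,D!\,x^{-D}\prod_i\bigl(\tau_i(\gamma)+2x\bigr)
  \le\delta\,D!\,x^{-D}\Bigl(\prod_i\tau_i(\gamma)+O(xT^{D-1})\Bigr).
\end{equation}

\emph{All frames.} The product $\prod_i\tau_i(\gamma)$ is the volume of
\[
  B_\gamma=\prod_i\bigl[f_i(\gamma),\ f_i(\gamma)+\tau_i(\gamma)\bigr).
\]
These sets are pairwise disjoint. Indeed, let $i$ be the first coordinate where $\gamma$ and $\gamma'$ differ, say $\gamma_i<\gamma_i'$. Then $f_i(\gamma)+\tau_i(\gamma)\le f_i(\gamma+e_i)\le f_i(\gamma')$. Moreover, every box has at least $s$ points, so for $\gamma\in\Gamma$ we have
\[
  \sum_if_i(\gamma)=\log\frac{n}{\#(F_1(\gamma),\dots,F_D(\gamma))}\le\log N\le L .
\]
Thus $B_\gamma\subseteq(L+DT)\Delta$, and $\sum_{\gamma\in\Gamma}\prod_i\tau_i(\gamma)\le(L+DT)^D/D!$. Summing \eqref{eq:frame} over $\Gamma$, the point $p$ has at most
$\delta\,x^{-D}\bigl((L+DT)^D+O(xL^D/T)\bigr)$
unmarked incidences, as required.
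\end{proof}

The factor $(2L)^d$ in \eqref{eq:full} is too large for this lemma to give sharp bounds when $M$ is close to $N$. The next two sections give cheaper reductions to dyadic boxes.

\section{Boxes in two and three dimensions}

\begin{lemma}\label{lem:low}
For $d\le3$ and any integer $g\ge1$, we have
$I\le\Idy\bigl((2g)^dm\bigr)+O\bigl(tnL^D/g+smg^d\bigr)$.
\end{lemma}
\begin{proof}
By \eqref{eq:full}, we may assume that $g<L$. Take the instance of Lemma~\ref{lem:grid}, and split all sides by Lemma~\ref{lem:split}~(II). This gives at most $(2g)^dm$ boxes. Divide them into $3^d$ classes, according to whether each side is a dyadic interval, a prefix fringe or a suffix fringe. The class with no fringe contributes at most $\Idy((2g)^dm)$. Consider any other class. After reflections, all its fringes are prefixes. A side of rank $u$ that contains $p_i$ has left endpoint $(p_i)_{(u)}$. There are $O(L)$ possible ranks for a dyadic side, and $O(L/g)$ for a fringe.

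\emph{Case 1: exactly one side, say the last, is a fringe.} In every box, mark the incidences of the $s-1$ points with the smallest last coordinate. (Here and later, ties are broken arbitrarily, and if there are too few candidates we mark all of them.) For a point $p$, group the boxes of its unmarked incidences by the rank of the last side, and by the diagonal containing the vector of the other $D$ ranks. There are $O(L^D/g)$ groups. Within a group, the last sides have a common left endpoint, and the projections to the first $D$ coordinates are nested. So all the boxes of a group contain $p$, as well as the $s-1$ marked points of a box with the smallest projection. Hence each group has fewer than $t$ boxes.

\emph{Case 2: at least two sides are fringes.} For a point $p$ and a coordinate $i$, group the boxes containing $p$ by the ranks of all their sides except the $i$th. One of these sides is a fringe, so there are $O(L^D/g)$ groups. In each group, mark the incidences of $p$ with the $t-1$ boxes reaching farthest to the right in coordinate $i$, and with the $t-1$ boxes reaching farthest to the left. In total, $O(tnL^D/g)$ incidences are marked.

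Let $q$ be a box with $r$ unmarked incidences. For two of the corresponding points, write $p\to p'$ if there is a coordinate $i$ such that $p'_j\le p_j$ for all $j\ne i$. As $d\le3$, every pair is related in at least one direction. Fix $p$ and $i$, and consider the points $p'$ of this kind with $p'_i\ge p_i$. They all lie in $q$, and also in the $t-1$ marked boxes of the group of $q$ that reach farthest to the right. So there are fewer than $s$ of them. The case $p'_i\le p_i$ is symmetric. Thus $\binom r2\le2dsr$, and $r=O(s)$.

In both cases, the class has $O(tnL^D/g+smg^d)$ incidences.
\end{proof}

\section{Boxes in higher dimensions}

In this section $w\ge1$ is an integer parameter, and
\[
  b=2^w,\qquad \kappa=\ceil{\log_bL},\qquad H=\ceil{L/w}.
\]

\subsection{Intervals}

\begin{lemma}\label{lem:pieces}
There is a set of $2\kappa$ \emph{types}, and a partition of every range into \emph{pieces} of distinct types, with the following property. Every pair $(\xi,J)$, where $J$ is a piece and $\xi\in J$ is an integer, has a \emph{level} $\rho(\xi,J)\in\{0,\dots,H-1\}$ and one of $2b^2$ \emph{labels}. If $J$ and $J'$ are pieces of the same type, and $(\xi,J)$ and $(\xi,J')$ have the same label, then:
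\begin{enumerate}
\item[(i)] if $\rho(\xi,J')>\rho(\xi,J)$, then $J\subseteq J'$;
\item[(ii)] if $\rho(\xi,J')=\rho(\xi,J)$, then $J$ and $J'$ are nested, and $J'$ contains every $\xi'\in J$ with $\rho(\xi',J)\ge\rho(\xi,J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}~(I) and reflection, it suffices to partition prefixes using $\kappa$ types. For a prefix $[a_{(r)},a)$, let $r_j=b^j\floor{r/b^j}$. Then $r=r_0\ge r_1\ge\dots\ge r_\kappa=0$. For $0\le j<\kappa$, the piece of type $j$ is $[a_{(r_j)},a_{(r_{j+1})})$. Thus a piece of type $j$ comes with integers $u,v,y$ such that
\[
  J=[y_{(u)},y),\qquad b^j\mid u,\qquad 2^v\mid y,\qquad u-v<b^{j+1}.
\]
For $\xi\in J$, let the level $\rho=\rho(\xi,J)$ be the largest integer $\rho\ge0$ with $\xi<y_{(w\rho)}$. Since $y_{(u)}\le\xi<y=y_{(v)}$, we have $w\rho<u$ and $w(\rho+1)>v$. Hence $\rho<H$ and $0<u-w\rho<b^{j+1}+w$. The label is the pair of integers
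\[
  \omega=u/b^j-\floor{w\rho/b^j}
  \qquad\text{and}\qquad
  \sigma=\floor{y/b^\rho}\bmod b .
\]
As $1\le\omega\le b+w\le2b$, there are at most $2b^2$ labels. The left endpoint of $J$ is $\xi_{(u)}$. Also, $y_{(w\rho+w)}\le\xi<y$, so $y_{(w\rho+w)}=\xi_{(w\rho+w)}$, and therefore
\begin{equation}\label{eq:digit}
  y_{(w\rho)}=\xi_{(w\rho+w)}+\sigma b^\rho
  \qquad\text{and}\qquad
  y<\xi_{(w\rho+w)}+b^{\rho+1}.
\end{equation}

Now let $J'$ have the same type and label, with parameters $u',y',\rho'$. Suppose that $\rho'>\rho$. The common value of $\omega$ gives $u'\ge u$, so $\xi_{(u')}\le\xi_{(u)}$. Furthermore, $y'_{(w\rho')}$ is a multiple of $b^{\rho+1}$ that exceeds $\xi$, so it exceeds $y$ by \eqref{eq:digit}. This proves (i).

Suppose that $\rho'=\rho$. Then $u'=u$, so the pieces have the same left endpoint and are nested. By \eqref{eq:digit}, $y'_{(w\rho)}=y_{(w\rho)}$. Any $\xi'\in J$ of level at least $\rho$ satisfies $\xi'<y_{(w\rho)}\le y'$. This proves (ii).
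\end{proof}

\subsection{Grounded boxes}

A grid instance is \emph{grounded} if, in some coordinate, the sides of all its boxes have the same left endpoint.

\begin{lemma}\label{lem:grounded}
A grounded grid instance with $n'$ points and $m'$ boxes has
\[
  O\Bigl(\kappa^D\bigl(tn'\,b^{2D}H^{d-2}+sm'\,H^{h-1}\bigr)\Bigr)
\]
incidences.
\end{lemma}
\begin{proof}
Assume that the instance is grounded in the last coordinate. Cut the other $D$ sides of each box into pieces by Lemma~\ref{lem:pieces}. Each of the $(2\kappa)^D$ choices of types gives an instance with at most $m'$ boxes, and we consider one such instance. An incidence $(p,q)$ now has a vector of $D$ labels, and a vector $\rho(p,q)$ of levels $\rho_i(p,q)=\rho(p_i,q_i)$.

For each box $q$ and each set $S\subseteq\{1,\dots,d\}$ of size $h$, arrange the points of $q$ in lists as follows.
\begin{itemize}
\item If $d\notin S$, make one list for each diagonal of $\{0,\dots,H-1\}^S$. It consists of the points $p$ with $(\rho_i(p,q))_{i\in S}$ on this diagonal, in decreasing order of this vector.
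\item If $d\in S$, make one list for each value of $(\rho_i(p,q))_{i\in S\setminus\{d\}}$, in increasing order of $p_d$.
\end{itemize}
Either way there are $O(H^{h-1})$ lists. Mark the incidences of $q$ with the first $s-1$ points of each list. In total, $O(sm'H^{h-1})$ incidences are marked. If $(p,q)$ is unmarked, then for every $S$ there are $s-1$ other points $p'\in q$, its \emph{$S$-witnesses}, such that
\[
  \rho_i(p',q)\ge\rho_i(p,q)\ \text{ for all } i\in S\setminus\{d\},
  \qquad\text{and}\qquad
  p'_d\le p_d\ \text{ if } d\in S .
\]

Fix a point $p$. Group the boxes of its unmarked incidences by the vector of labels, and by the diagonal containing $\rho(p,q)$. There are $O(b^{2D}H^{d-2})$ groups, so it suffices to show that each group has $O(t)$ boxes. For two boxes in one group, and a set $S$ of size $h$, write $q\to_Sq'$ if
\[
  \rho(p,q')\ge\rho(p,q)\ \text{ coordinatewise},
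  \qquad\text{and}\qquad
  q_i\subseteq q_i'\ \text{ for all } i\notin S .
\]

Any two boxes of the group are related in some direction, for some $S$. Indeed, if their level vectors differ, then one vector is strictly larger in all $D$ coordinates, and by Lemma~\ref{lem:pieces}~(i) any $S$ containing $d$ works. If the level vectors are equal, then the sides are nested in all $d$ coordinates, by Lemma~\ref{lem:pieces}~(ii) and because the instance is grounded. At least $\ceil{d/2}=d-h$ of these inclusions go in the same direction, and we choose $S$ to contain the remaining coordinates.

Next, if $q\to_Sq'$, then $q'$ contains every $S$-witness $p'$ of $(p,q)$. For $i\notin S$ we have $p_i'\in q_i\subseteq q_i'$. For $i\in S\setminus\{d\}$ we have $p'_i\in q'_i$ by Lemma~\ref{lem:pieces}. If $d\in S$, then $p'_d$ lies between the common left endpoint and $p_d$, so $p_d'\in q_d'$.

The point $p$ and the $S$-witnesses of $(p,q)$ are $s$ points. So, given $q$ and $S$, fewer than $t$ boxes $q'$ satisfy $q\to_Sq'$. A group of $r$ boxes therefore satisfies $\binom r2\le\binom dh tr$, and $r=O(t)$.
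\end{proof}

\subsection{Back to general boxes}

\begin{lemma}\label{lem:high}
For any integers $g,w\ge1$, we have
\[
  I\le\Idy\bigl((2g-2)^dm\bigr)+O\Bigl(\kappa^D\bigl(tn\,\ceil{L/g}\,b^{2D}H^{d-2}+sm\,H^{h-1}\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
Take the instance of Lemma~\ref{lem:grid}, and split the sides by Lemma~\ref{lem:split}~(II). The first term bounds the number of incidences $(p,q)$ in which no $p_i$ lies in a fringe of $q_i$. By symmetry, it remains to count the incidences in which $p_d$ lies in the prefix fringe of $q_d$.

Shrink the last side of each box to this fringe, and discard the box if the fringe is empty. For every dyadic interval $R$ whose rank $v\in[0,L)$ is a multiple of $g$, take the points with $p_d\in R$, and the boxes whose last side has rank $v$ and lies in $R$. This is a grounded instance. Each box is in one such instance, together with all its points, and each point is in at most $\ceil{L/g}$ instances. Now sum the bounds of Lemma~\ref{lem:grounded}.
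\end{proof}

\begin{corollary}\label{cor:high}
For any constant $0<\eta<1$, we have
$I\le\Idy\bigl(2^dL^{d\eta}m\bigr)+O_\eta\bigl(tnL^{D-\eta/2}+sm\lambda^{h-1}\bigr)$.
\end{corollary}
\begin{proof}
Take $g=\ceil{L^\eta}$ and $w=\ceil{\frac{\eta}{4d}\log L}$ in Lemma~\ref{lem:high}. Then $\kappa=O_\eta(1)$, $H=O_\eta(\lambda)$, $\ceil{L/g}=O(L^{1-\eta})$ and $b^{2D}=O(L^{\eta/2})$.
\end{proof}

This already gives the promised improvement of \eqref{eq:CH}.

\begin{theorem}\label{thm:simple}
For $d\ge4$, we have $I_d(n,m;s,t)=O\bigl(tn\lambda^{d-1}+sm\lambda^{\floor{d/2}-1}\bigr)$.
\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor:high} with $\eta=1/(4d)$. By Lemma~\ref{lem:dyadic} with $x=T=\ceil{\frac14\log L}$, the dyadic term is $O(tn\lambda^D+smL^{1/2}\log^DL)$. As $h\ge2$, we have $L^{1/2}\log^DL=O(\lambda^{h-1})$.
\end{proof}

\section{Lower bounds}

As in Chazelle's construction \cite{Cha}, we use boxes of equal volume and many different shapes. We take the Halton--Hammersley point set \cite{Hal}, and choose the shapes from a dense packing. Let $\pi_1,\dots,\pi_D$ be the first $D$ primes, and let $c_0=\log(\pi_1\cdots\pi_D)$.

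\begin{lemma}\label{lem:lower}
Let $b=\ceil\alpha$, and assume that $b\le N^{1/3}$. Then
\[
  I\ge\Bigl(1-\frac1b\Bigr)\,\delta\,n\Bigl(\frac{\log N-2\log b}{\log b+c_0}\Bigr)^D .
\]
\end{lemma}
\begin{proof}
For an integer $a\ge0$ with base-$\pi_i$ expansion $\sum_ra_r\pi_i^r$, let $\phi_i(a)=\sum_ra_r\pi_i^{-r-1}$. Identify each $a\in\{0,\dots,n-1\}$ with the point $(\phi_1(a),\dots,\phi_D(a),a)\in\R^d$. A residue class modulo a power of $\pi_i$ is cut out by an interval in the $i$th coordinate. So, if $Q$ is a product of powers of $\pi_1,\dots,\pi_D$, then the intersection of a residue class modulo $Q$ with a block of consecutive integers is cut out by a box.

Apply Lemma~\ref{lem:pack}~(III) with $x=\log b+c_0$ and $Y=\log N-2\log b$. For each member $z+x\Delta$ of the packing, let
\[
  Q(z)=\prod_i\pi_i^{\floor{z_i/\log\pi_i}}\le2^Y=N/b^2 .
\]
Cut $\{0,\dots,n-1\}$ into blocks of $(s-1)bQ(z)$ consecutive integers. At most $n/b$ integers are left over. Split each block into residue classes modulo $Q(z)$, and take a box for each class. Every box has exactly $(s-1)b$ points. Over all members of the packing, the number of incidences is at least $(1-1/b)\,n\,\delta(Y/x)^D$, which is the claimed amount.

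Consider $t$ boxes that share one of the points. They come from $t$ distinct members $z^1,\dots,z^t$ of the packing. By Lemma~\ref{lem:pack}~(I), $\sum_iz_i^*\ge\sum_iz_i^\ell+x$ for some $\ell$. The least common multiple of $Q(z^1),\dots,Q(z^t)$ is $Q(z^*)$, and
\[
  \log Q(z^*)\ge\sum_iz_i^*-c_0\ge\sum_iz_i^\ell+\log b\ge\log\bigl(bQ(z^\ell)\bigr).
\]
The common points of the $t$ boxes are congruent modulo $Q(z^*)$, and lie in a block of $(s-1)bQ(z^\ell)$ consecutive integers. So there are at most $s-1$ of them, and the configuration is $K_{s,t}$-free.

If there are at most $m$ boxes, we are done. Otherwise keep any $m$ of them. They have $(s-1)bm\ge sm\alpha/2\ge\frac12tn\log^DN$ incidences. This is also at least the claimed amount, since $\delta\le t$ and $x\ge2$.
\end{proof}

The second term comes from exchanging the roles of points and boxes. This standard reduction also underlies the exponent $\floor{d/2}-1$ in the range reporting lower bound of Afshani, Arge and Larsen \cite{AAL}.

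\begin{lemma}\label{lem:dual}
We have $I_d(n,m;s,t)\ge I_h(m,n;t,s)$.
\end{lemma}
\begin{proof}
A point $\xi\in\R^h$ lies in the box $\prod_i[a_i,y_i]$ if and only if the point $(a_1,-y_1,\dots,a_h,-y_h)\in\R^{2h}$ lies in the orthant $\prod_i\bigl((-\infty,\xi_i]\times(-\infty,-\xi_i]\bigr)$. Clip the orthants to bounded boxes, and add a dummy coordinate if $d$ is odd.
\end{proof}

\section{The tight bounds}

We now combine the above, using the identity
\begin{equation}\label{eq:alpha}
  sm\,\alpha=2sm+tn\log^DN .
\end{equation}

\subsection{The order of magnitude}

\begin{theorem}\label{thm:order}
Let $d\ge2$ be fixed. For all $n\ge s\ge2$ and $m\ge t\ge2$, with the notation of \eqref{eq:params},
\[
  I_d(n,m;s,t)=\Theta\bigl(tn\,\Lambda(\alpha)^{d-1}+sm\,\Lambda(\beta)^{\floor{d/2}-1}\bigr).
\]
\end{theorem}
\begin{proof}
Putting all the points in $t-1$ boxes, or $s-1$ points in all the boxes, shows that $I=\Omega(tn+sm)$. If $N$ is bounded, then $I\le nm=O(sm)$ and the theorem holds. So assume that $N$ is large.

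\emph{Lower bound.} If $\ceil\alpha\le N^{1/3}$, then Lemma~\ref{lem:lower} gives $I=\Omega(tn\Lambda(\alpha)^D)$. Otherwise $\Lambda(\alpha)=O(1)$, and the same bound is trivial. The second term needs an argument only for $h\ge2$. If $M\ge N$, use Lemma~\ref{lem:dual} and the bound just proved, in dimension $h$. This gives
\[
  I=\Omega\Bigl(sm\Bigl(1+\frac{\log M}{\log\alpha'}\Bigr)^{h-1}\Bigr),
  \qquad\text{where }\ \alpha'=2+\frac MN\log^{h-1}M\le2+\beta^h .
\]
Hence $I=\Omega(sm\Lambda(\beta)^{h-1})$. If $M<N$, the first term dominates the second, which is $O(sm\lambda^{h-1})$. Indeed, for $N/M\ge L^d$ the second term is $O(tn)$, and for $1<N/M<L^d$ we have $sm<tn$ and $\Lambda(\alpha)=\Omega(\lambda)$.

\emph{Upper bound.} Apply Lemma~\ref{lem:dyadic} with $x=T=\ceil{\frac14\log\alpha}$, which is at most $L$ as $M\ge1$. Since $\alpha^{1/2}\log^D\alpha=O(\alpha/\log^D\alpha)$, identity \eqref{eq:alpha} yields
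\begin{equation}\label{eq:dyorder}
  \Idy\bigl(O(\alpha^{1/4})m\bigr)
  =O\bigl(tn\Lambda(\alpha)^D+sm\,\alpha^{1/2}\log^D\alpha\bigr)
  =O\bigl(tn\Lambda(\alpha)^D+sm\bigr).
\end{equation}
For $d\le3$, use Lemma~\ref{lem:low} with $g=\ceil{\alpha^{1/(4d)}}$. The dyadic term is bounded by \eqref{eq:dyorder}. The other terms obey the same bound, since $g=\Omega(\log^D\alpha)$ and $g^d=O(\alpha^{1/4})$. For $d\ge4$ there are three cases.
\begin{itemize}
\item If $N/M\ge L^{4d}$, then $(2L)^d=O(\alpha^{1/4})$, and we combine \eqref{eq:full} with \eqref{eq:dyorder}.
\item If $M/N\ge L^{4d}$, use Lemma~\ref{lem:high} with $g=1$ and $w=\ceil{\frac1{4d}\log(M/N)}$. There are no dyadic boxes, $\kappa=1$, and $H=O(\Lambda(\beta))$. Also, $Lb^{2D}H^{d-2}=O(M/N)$. Thus $I=O(sm\Lambda(\beta)^{h-1})$.
\item Otherwise, $\Lambda(\alpha)$ and $\Lambda(\beta)$ are both $\Omega(\lambda)$, and Theorem~\ref{thm:simple} applies.\qedhere
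\end{itemize}
\end{proof}

\subsection{The leading constant}

\begin{theorem}\label{thm:constant}
Let $d\ge2$ be fixed. Let $n,m,s,t$ vary so that $N\to\infty$, $M\ge N^{1-o(1)}$, and
\[
  M=o\bigl(N\log^{d-1}N\bigr)\ \text{ if } d\le3,
  \qquad
  M=o\bigl(N(\log N/\log\log N)^{\ceil{d/2}}\bigr)\ \text{ if } d\ge4 .
\]
Then
\[
  I_d(n,m;s,t)=(1+o(1))\,\delta_{d-1}(t-1)\,n\Bigl(\frac{\log N}{\log\alpha}\Bigr)^{d-1}.
\]
\end{theorem}
\begin{proof}
The assumptions imply that $\alpha\to\infty$ and $\log\alpha=o(L)$. The lower bound then follows from Lemma~\ref{lem:lower}.

For the upper bound, let $X=\delta n(L/\log\alpha)^D$, and fix $0<\eps\le1/4$. By \eqref{eq:alpha}, $sm=O(tnL^D/\alpha)$. As $\delta=\Theta(t)$, it follows that
\begin{equation}\label{eq:small}
  sm\,\alpha^{1-\eps}\log^{2D}\alpha=o(X).
\end{equation}
We claim that
\begin{equation}\label{eq:reduce}
  I\le\Idy\bigl(O(\alpha^\eps)m\bigr)+o(X).
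\end{equation}
For $d\le3$, this follows from Lemma~\ref{lem:low} with $g=\ceil{\alpha^{\eps/d}}$, together with \eqref{eq:small}. Let $d\ge4$. If $\alpha^\eps\ge L^d$, the claim follows from \eqref{eq:full}. Otherwise $\log\alpha=O_\eps(\log L)$, so $X=\Omega_\eps(tn\lambda^D)$. In this case we use Corollary~\ref{cor:high} with $\eta=\eps/d$. Since $\ceil{d/2}\le d-2$, the assumption on $M$ gives $\alpha\ge L$ for large $N$, and so $L^{d\eta}\le\alpha^\eps$. The same assumption gives $sm\lambda^{h-1}=o(tn\lambda^D)$. Finally, $L^{D-\eta/2}=o(\lambda^D)$. This proves \eqref{eq:reduce}.

Now apply Lemma~\ref{lem:dyadic} with
\[
  x=(1-2\eps)\log\alpha
  \qquad\text{and}\qquad
  T=\bigl\lceil\min\{x^2,\sqrt{xL}\}\bigr\rceil .
\]
Then $x/T\to0$ and $T/L\to0$. The additive term of the lemma is $O(sm\,\alpha^{1-\eps}\log^{2D}\alpha)$, which is $o(X)$ by \eqref{eq:small}. Hence $I\le\bigl((1-2\eps)^{-D}+o(1)\bigr)X$. As $\eps$ is arbitrary and $L=(1+o(1))\log N$, the theorem follows.
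\end{proof}

\begin{remark}
For $d\le3$, Theorem~\ref{thm:order} shows that the assumptions of Theorem~\ref{thm:constant} hold exactly when $I/(tn+sm)\to\infty$.
\end{remark}

For $m=n$ and $s=t$, we have $\log\alpha=(d-1+o(1))\log\log N$. Clearly $\delta_1(j)=j$, and Sriamorn \cite{Sri} proved that the $j$-fold translative packing density of a triangle is $\delta_2(j)=2j^2/(2j+1)$. Substituting these values gives the balanced case.

\begin{corollary}\label{cor:balanced}
For fixed $d,k\ge2$, as $n\to\infty$,
\[
  I_d(n,n;k,k)=\Bigl(\frac{\delta_{d-1}(k-1)}{(d-1)^{d-1}}+o(1)\Bigr)\,n\Bigl(\frac{\log n}{\log\log n}\Bigr)^{d-1}.
\]
The constant equals $k-1$ for $d=2$, and $(k-1)^2/(4k-2)$ for $d=3$.
\end{corollary}

\section{Final Remarks}

By Corollary~\ref{cor:balanced}, computing the constant in the balanced case is the same problem as finding the densest translative packings of a simplex. For instance, the published estimates $18/49\le\delta_3(1)<0.3746$ for the tetrahedron (see \cite{DGOV}) give the constant for $d=4$ and $k=2$ to within two percent.

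Outside the range of Theorem~\ref{thm:constant}, we have determined $I$ only up to a constant factor. Apart from the linear regime $I=\Theta(tn+sm)$, this concerns the case where $d\ge4$ and the second term of Theorem~\ref{thm:order} is not negligible. There, Lemma~\ref{lem:dual} gives a lower bound in terms of $\delta_{h-1}(s-1)$, while the majority argument of Lemma~\ref{lem:grounded} loses a constant factor.

\begin{problem}[Many more boxes than points]
Let $d\ge4$ and $k\ge2$ be fixed, and let $m=\ceil{n\log^Cn}$ for a constant $C>\ceil{d/2}$. Does the ratio of $I_d(n,m;k,k)$ to $m(\log n/\log\log n)^{\floor{d/2}-1}$ converge, and is its limit attained by the construction of Lemma~\ref{lem:dual}?
\end{problem}

\end{document}
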